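\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tC}{\tilde C}
\newcommand{\tP}{\tilde P}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tchar}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Achar--Sage theorem on special pieces]{A short proof of the Achar--Sage theorem on special pieces in the unipotent variety}
\author{Claude}
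\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a special piece in the unipotent variety of a reductive group in good characteristic, and let $F$ be the finite group attached to it by Lusztig. Achar and Sage used perverse coherent sheaves to construct a normal, rationally smooth $F$-variety $\tP$, Gorenstein in characteristic zero, whose topological quotient is $P$ and whose stabilizers are those predicted by Lusztig.

We give a short proof of their theorem. It needs no perverse coherent sheaves, and it replaces their case-by-case study of stabilizers by the observation that each fiber of $\tP \to P$ is determined by its permutation representation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of good characteristic, and let $C_1$ be a special unipotent class. Removing from $\overline{C_1}$ the closures of all smaller special classes leaves a variety $P$, the \emph{special piece} of $C_1$. A finite equivariant cover of $C_1$ extends, by normalization, to a finite cover of $P$. This note concerns the singularities and the fibers of one such extension.

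Lusztig~\cite{lus:green} predicted that $P$ is rationally smooth. For the exceptional groups, this follows from the Green functions computed in~\cite{shoji, bs}. For the classical groups, Kraft and Procesi~\cite{kp:special} obtained it by writing $P$ as a finite quotient of a smooth variety. Lusztig~\cite{lus:notes} then proposed a version of their result for all types. It involves a finite Coxeter group $F$, a direct factor of the canonical quotient $\bar A(C_1)$ of the component group, and a bijection $H \mapsto C_H$ from conjugacy classes of parabolic subgroups of $F$ to classes in $P$. The conjecture is that $P$ is the quotient by $F$ of a smooth variety in which the points over $C_H$ have stabilizers conjugate to $H$.

Achar and Sage described what should lie over each class. For $x \in C_H$, the isomorphism $\bar A(C_H) \simeq N_{\bar A(C_1)}(H)/H$ of~\cite[Theorem~2.1]{as:springer}, followed by projection to the factor coming from $F$, gives a surjection
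\[
\psi_H: G^x \to N_F(H)/H.
\]
Here $G^x$ is the scheme-theoretic stabilizer. Let $G^x \times F$ act on $F/H$ by $(g,v) \cdot wH = vw\psi_H(g)^{-1}H$, and put
\[
\tC_H = G \times^{G^x} (F/H).
\]
This is a $(G \times F)$-variety with a finite \'etale map $\rho_H: \tC_H \to C_H$. In particular, $\rho_1$ is a connected Galois cover with group $F$.

Let $\nu: \bar P \to P$ be the normalization, and put $\bar C_H = \nu^{-1}(C_H)$. Preimages of classes always carry the reduced structure. A finite morphism of $G$-schemes $f: Y \to P$ is \emph{$S_2$ relative to $C_1$} if $f_*\cO_Y$ has depth at least $2$ at the generic point of every class in $P \smallsetminus C_1$. We prove the following result, which is~\cite[Theorem~1.3]{as}.

\begin{thm}[Achar--Sage]\label{thm:main}
\begin{enumerate}
\item There is a normal irreducible $G$-variety $\tP$ with a finite $G$-morphism $\rho: \tP \to P$ that restricts to $\rho_1$ over $C_1$ and is $S_2$ relative to $C_1$. It is characterized by a universal property: if $f: Y \to P$ is finite and $S_2$ relative to $C_1$, then each factorization of $f|_{f^{-1}(C_1)}$ through $\rho_1$ extends uniquely to a factorization of $f$ through $\rho$.
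\item $\tP$ is rationally smooth, and it is Gorenstein when $\tchar k = 0$.
\item $F$ acts naturally on $\tP$, commuting with $G$. The induced map $\bar\rho: \tP \to \bar P$ is the algebraic quotient by $F$, and $\rho$ is the topological quotient.
\item For every $H$, the $(G \times F)$-variety $\rho^{-1}(C_H) = \bar\rho^{-1}(\bar C_H)$ is isomorphic to $\tC_H$. A closed point of $\tP$ lies in it if and only if its stabilizer in $F$ is conjugate to $H$.
\end{enumerate}
\end{thm}

The proof in~\cite{as} first extends the theory of perverse coherent sheaves in order to construct $\tP$, and then develops a derived intermediate extension functor for the Gorenstein property. It studies the stabilizers through their orders and inclusions, with a search among the subgroups of $\fS_3$, $\fS_4$ and $\fS_5$. Over $\mathbb{C}$, Juteau, Levy, Sommers and Yu~\cite{jlsy} have recently proved the stronger statement that $\tP$ is smooth, which settles Lusztig's conjecture over that field. Their proofs depend on a case-by-case description of transverse slices (see also~\cite{fjls}), with machine calculations in types $F_4$ and $E_8$.

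We take $\tP$ to be the normalization of $P$ in $\tC_1$. This description is noted in~\cite[Example~4.10 and Remark~4.13]{as}, where it is credited to Procesi. The universal property then comes from adjunction. The Gorenstein property comes from standard facts on canonical singularities; for covers of nilpotent orbits in general, it goes back to Broer~\cite[\S 6]{broer}. For rational smoothness and the fibers, we follow Achar and Sage in comparing $\rho_*\Qlb$ with a formula of Lusztig, which we quote, as they do. The new step is to retain the action of $F$ in this comparison. It yields the whole permutation representation of $G^x \times F$ on a fiber, and a short argument with a Coxeter element recovers the fiber from it.

Sections~\ref{sect:prelim} and~\ref{sect:tP} are a complete proof if Lusztig's formula is granted in every type, as it is in~\cite{as}. However, the proof of~\cite[Theorem~2.1]{as:springer} indicates that Lusztig's statement is meant for the exceptional groups, so we rely on it only for those. Section~\ref{sect:classical} treats the classical groups directly. It uses the construction of Kraft and Procesi, arranged so as to work in every good characteristic.

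\section{Notation and Preliminaries}
\label{sect:prelim}

Fix a prime $\ell \ne \tchar k$. For a local system $\cL$ on a smooth dense open subset $j: U \hookrightarrow X$ of an irreducible variety, we normalize $\IC(X,\cL)$ so that its restriction to $U$ is $\cL$ in degree $0$. Thus $\cH^0\IC(X,\cL) = j_*\cL$, and $X$ is rationally smooth if and only if $\IC(X,\Qlb) \simeq \Qlb$. Direct image under a finite morphism is exact and commutes with intermediate extension~\cite[Corollaire~2.2.6]{bbd}.

A representation $E$ of $F$ over $\Qlb$ defines, through $\psi_1$, an equivariant local system $\cL_E$ on $C_1$. We use two published results that are also inputs to~\cite{as}. The first is stated in the form used there, in the proofs of Proposition~7.1 and Lemma~7.5.

\begin{thm}[{Lusztig~\cite[Proposition~0.7]{lus:notes}}]\label{thm:lusztig}
Let $G$ be simple of exceptional type. Then $\IC(P,\cL_E)$ is concentrated in degree $0$, and its stalk at $x \in C_H$ is isomorphic to $E^H$, with $G^x$ acting through $\psi_H$.
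\end{thm}

\begin{thm}[Hinich~\cite{hinich}, Panyushev~\cite{panyushev}]\label{thm:hp}
If $\tchar k = 0$, the normalization of the closure of a unipotent class is Gorenstein and has rational singularities.
\end{thm}

For simple $G$, the Coxeter group $F$ is $\fS_n$ with $n \le 5$ in the exceptional types and a power of $\fS_2$ in the classical types~\cite{lus:notes}. The next lemma therefore applies to it.

\begin{lem}\label{lem:perm}
Let $F$ be $\fS_n$ with $n \le 5$ or a power of $\fS_2$, and let $H$ be a parabolic subgroup. Let $\psi: A \to N_F(H)/H$ be a surjective homomorphism, and let $A \times F$ act on $F/H$ by $(g,v) \cdot wH = vw\psi(g)^{-1}H$. If $\Phi$ is a finite $(A \times F)$-set such that $\Qlb[\Phi] \simeq \Qlb[F/H]$ as representations, then $\Phi \simeq F/H$ as $(A \times F)$-sets.
\end{lem}
\begin{proof}
The group $F$ is transitive on $\Phi$, since $\dim \Qlb[\Phi]^F = 1$. A Coxeter element $c$ of $H$ fixes a point of $F/H$. By comparing traces, we see that it fixes a point of $\Phi$. Let $K \subset F$ be the stabilizer of that point, and let $\fh$ be the reflection representation of $F$. Then
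\[
\fh^K \subset \fh^c = \fh^H,
\]
and $\dim \fh^K = \dim \fh^H$ by Frobenius reciprocity. So $K$ fixes $\fh^H$ pointwise. As $H$ is parabolic, this means that $K \subset H$. Both groups have index $|\Phi|$, so $K = H$.

We may now identify $\Phi$ with the $F$-set $F/H$, on which $A$ acts through some homomorphism $\phi: A \to N_F(H)/H$. If $F$ is abelian, the kernels of the two representations of $A \times F$ are $\{(g,v) \mid vH = \phi(g)\}$ and $\{(g,v) \mid vH = \psi(g)\}$, so $\phi = \psi$. If $F = \fS_n$, comparing kernels in $A$ shows that $\phi = \alpha \circ \psi$ for an automorphism $\alpha$ of $N_F(H)/H$. This group is $\prod_i \fS_{m_i}$, where $m_i$ counts the $H$-orbits of size $i$ in $\{1,\dots,n\}$. Since $n \le 5$, at most one $m_i$ exceeds $1$, and $\alpha$ is inner. Right translation by a suitable element of $N_F(H)$ then carries one action to the other.
\end{proof}

\section{The Geometry of $\tP$}
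\label{sect:tP}

Let $\rho: \tP \to P$ be the normalization of $P$ in the function field of $\tC_1$. Then $\tP$ is normal and irreducible, $\rho$ is finite, and $\rho^{-1}(C_1) = \tC_1$. Unipotent classes have even dimension, so $\tP \smallsetminus \tC_1$ has codimension at least $2$. Let $j: C_1 \hookrightarrow P$ be the inclusion. By normality, $\rho$ is $S_2$ relative to $C_1$, and
\[
\cA := \rho_*\cO_{\tP} = j_*\rho_{1*}\cO_{\tC_1}.
\]
This sheaf of algebras is $(G \times F)$-equivariant, so the action of $G \times F$ extends from $\tC_1$ to $\tP$. The quotient $\tP/F$ is normal, and it is finite and birational over $P$. Hence $\tP/F = \bar P$.

\begin{prop}\label{prop:universal}
The pair $(\tP,\rho)$ has the universal property of Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
Put $\cB = f_*\cO_Y$. Let $U \subset P$ be open and $G$-stable, let $C \ne C_1$ be a class closed in $U$, and let $h: U \smallsetminus C \hookrightarrow U$ be the inclusion. The kernel and cokernel of $\cB|_U \to h_*(\cB|_{U \smallsetminus C})$ are the local cohomology sheaves $\cH^0_C(\cB|_U)$ and $\cH^1_C(\cB|_U)$. By the depth hypothesis, they vanish at the generic point of $C$. Each is a union of equivariant coherent subsheaves, whose supports are proper closed $G$-stable subsets of $C$ and thus empty. Removing the classes one at a time, we obtain $\cB = j_*j^*\cB$.

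By adjunction, every algebra homomorphism $j^*\cA \to j^*\cB$ extends uniquely to one $\cA \to \cB$, and the extension of an equivariant homomorphism is equivariant. Since $f$ and $\rho$ are affine, this is the assertion.
\end{proof}

\begin{prop}\label{prop:gorenstein}
If $\tchar k = 0$, then $\tP$ is Gorenstein.
\end{prop}
\begin{proof}
A normal variety whose canonical divisor is Cartier has rational singularities if and only if it has canonical singularities~\cite[Corollary~5.24]{km}. By Theorem~\ref{thm:hp}, $K_{\bar P}$ is Cartier and $\bar P$ has canonical singularities. The map $\bar\rho$ is \'etale in codimension $1$, so $K_{\tP} = \bar\rho^*K_{\bar P}$ is Cartier. Passing to a finite cover that is \'etale in codimension $1$ does not lower the discrepancy~\cite[Proposition~5.20]{km}, so $\tP$ also has canonical singularities. They are therefore rational, and in particular Cohen--Macaulay~\cite[Theorem~5.10]{km}. A Cohen--Macaulay variety with invertible canonical sheaf is Gorenstein.
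\end{proof}

\begin{rmk}
The argument in~\cite{as} goes through Corollary~5.9 of that paper, which assumes only that the base is Gorenstein and that the direct image of the structure sheaf is self-dual away from codimension $2$. This is not enough in general. The section ring $B$ of an ample line bundle on an abelian surface is normal, and $\Hom_R(B,R) \simeq B$ for a graded Noether normalization $R$, yet $B$ is not Cohen--Macaulay.
\end{rmk}

\begin{prop}\label{prop:strata}
The variety $\tP$ is rationally smooth, and $\rho^{-1}(C_H) \simeq \tC_H$ as $(G \times F)$-varieties over $C_H$.
\end{prop}
\begin{proof}
We first reduce to simple groups. Let $G_0 \subset G$ be generated by the connected center and the factors of type $A$, and let $G_1, \dots, G_r$ be the simply connected covers of the other simple factors. The centers of $G_1, \dots, G_r$ have order invertible in $k$, so the central isogeny $G_0 \times \dots \times G_r \to G$ is \'etale and identifies the unipotent varieties. Thus $P$, $F$, $\tC_H$ and $\tP$ all decompose as products. For $G_0$, we have $P = C_1$ and $F = 1$. We may therefore assume that $G$ is simple and not of type $A$, and we may choose its isogeny type.

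Now $G^x$ is smooth for every $x \in P$~\cite[I.5]{ss}. A reduced $G$-scheme $T$ that is finite over $G/G^x$ equals $G \times^{G^x} T_x$, and the fiber $T_x$ is reduced because $G \times T_x \to T$ is smooth. So the second assertion amounts to
\begin{equation}\label{eqn:fiber}
\rho^{-1}(x) \simeq F/H \quad\text{as $(G^x \times F)$-sets, for $x \in C_H$.}
\end{equation}

Suppose that $G$ is exceptional. The decomposition of the regular representation gives $\rho_{1*}\Qlb \simeq \bigoplus_E \cL_E \otimes E^*$, where $E$ runs over the irreducible representations of $F$, and $F$ acts on the factors $E^*$. Since $\rho$ is finite, we obtain a $(G \times F)$-equivariant isomorphism
\[
\rho_*\IC(\tP,\Qlb) \simeq \bigoplus_E \IC(P,\cL_E) \otimes E^*.
\]
By Theorem~\ref{thm:lusztig}, the right-hand side is concentrated in degree $0$. So is $\IC(\tP,\Qlb)$, because $\rho_*$ is exact and faithful. It is therefore the direct image of the constant sheaf on $\tC_1$, which is $\Qlb$ because $\tP$ is normal. This proves rational smoothness. Taking stalks at $x \in C_H$ now gives
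\[
\Qlb[\rho^{-1}(x)] \simeq \bigoplus_E E^H \otimes E^* \simeq \Qlb[F/H]
\]
as representations of $G^x \times F$, and Lemma~\ref{lem:perm} yields~\eqref{eqn:fiber}.

The same argument applies to a classical group if the formula of Theorem~\ref{thm:lusztig} is granted for it. Proposition~\ref{prop:classical} below settles that case without the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) have been proved. The stabilizers of the points of $\tC_H$ are conjugate to $H$, and distinct classes in $P$ correspond to nonconjugate subgroups, so Proposition~\ref{prop:strata} gives part (4). It also shows that $F$ is transitive on the fibers of $\rho$. Hence the finite morphism $\nu: \tP/F = \bar P \to P$ is bijective, and so it is a homeomorphism. This completes part (3).
\end{proof}

\section{The Classical Groups}
\label{sect:classical}

Let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$, with $\tchar k \ne 2$. We regard $P$ as a set of nilpotent elements of $\fg = \Lie G$ by means of the Cayley transform.

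\begin{prop}\label{prop:classical}
The variety $\tP$ is smooth, and~\eqref{eqn:fiber} holds.
\end{prop}

We begin by recalling $F$, $C_H$ and $\psi_H$ in terms of partitions; see~\cite[\S\S 3--4]{as:springer} for the language of symbols and~\cite[\S\S 1.2--1.3]{jlsy} for that of partitions. Given a nilpotent element $x$, let $\mu_1 \ge \mu_2 \ge \cdots$ be the odd parts of its Jordan type if $G = \mathrm{SO}(V)$, and the even parts followed by zeros if $G = \mathrm{Sp}(V)$. Each nonzero value $\mu$ contributes an orthogonal factor to the reductive centralizer of $x$ in the isometry group of $V$. Let $t_\mu$ be a reflection in that factor, and put $t_0 = 1$. The products $t_{\mu_i}t_{\mu_{i+1}}$ generate the component group of $G^x$. Call the pair $(\mu_i,\mu_{i+1})$ \emph{marked} if $\mu_i > \mu_{i+1}$ and $i$ is odd in type $B$, or even in types $C$ and $D$. The products for marked pairs map to the Coxeter generators of the canonical quotient, and the others map to $1$.

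Let $I$ be the set of $a$ such that $(a+1,a-1)$ is a marked pair of $C_1$. The corresponding generators span $F = \{\pm1\}^I$. For $J \subset I$ and $H = \{\pm1\}^J$, the class $C_H$ is obtained by replacing $(a+1,a-1)$ by $(a,a)$ for each $a \in J$. The other marked pairs are unchanged, and the isomorphism $\bar A(C_H) \simeq \bar A(C_1)/H$ matches their generators. If $I$ is empty there is nothing to prove. Otherwise no class in $P$ is very even, so each is determined by its Jordan type.

Let $r_i$ be the rank of $x^i$ for $x \in C_1$. Since $t_\mu$ has determinant $-1$ on $V/\ker x^a$, for $a \in I$, exactly when $\mu > a$, the description above says that
\begin{gather}
C_H = \{x \in \fg \mid \text{$\rank x^i = r_i - 1$ for $i \in J$, and $\rank x^i = r_i$ for $i \notin J$}\}, \label{eqn:ranks} \\
\psi_H(g) = \bigl(\det(g \mid V/\ker x^a)\bigr)_{a \in I \smallsetminus J} \qquad (x \in C_H,\ g \in G^x). \label{eqn:dets}
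\end{gather}

The following construction is due to Kraft and Procesi~\cite{kp:classical, kp:special}. For $x \in \fg$, the form $(u,x^iv)$ on $V/\ker x^i$ is nondegenerate. It is alternately symmetric and skew as $i$ increases, and symmetric for $i \in I$. In particular, $I$ contains no two consecutive integers. Let $V_0 = V, V_1, V_2, \dots$ be these spaces for one fixed element of $C_1$, so that $\dim V_i = r_i$. Let $\Gamma_i$ be the full isometry group of $V_i$, and put $\Gamma = \prod_{i \ge 1} \Gamma_i$. Define adjoints by $(u,X^*w) = (Xu,w)$. The group $G \times \Gamma$ acts on $M = \prod_{i \ge 1} \Hom(V_{i-1},V_i)$, and preserves the zero set $Z$ of
\[
m: M \to \Lie \Gamma, \qquad m(X) = (X_iX_i^* - X_{i+1}^*X_{i+1})_{i \ge 1}.
\]
Define $\theta: Z \to \fg$ by $\theta(X) = X_1^*X_1$.

\begin{lem}\label{lem:Z}
For $x \in C_H$, the fiber $\theta^{-1}(x)$ is a single $\Gamma$-orbit, with scheme-theoretic stabilizers of the form $\prod_{a \in J} \mathrm{O}(L_a)$ for nondegenerate lines $L_a \subset V_a$. The set $\theta^{-1}(P)$ is open in $Z$, smooth and equidimensional.
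\end{lem}
\begin{proof}
Let $X \in Z$, $x = \theta(X)$ and $T_i = X_i \cdots X_1$. The equations of $Z$ give $X_iX_i^*T_i = T_ix$, and hence $T_i^*T_i = x^i$, by induction. So $\rank x^i \le r_i$, with equality exactly when $T_i$ is surjective. By~\eqref{eqn:ranks}, $\theta^{-1}(P)$ is open.

If $x \in C_H$, it follows that $\rank T_i = \rank x^i$, so $T_i$ induces an isometric embedding $V/\ker x^i \to V_i$. The orthogonal complement $L_i$ of its image is a line for $i \in J$ and zero otherwise. For $a \in J$, the map $T_{a-1}$ is surjective, so $X_a$ has the same image as $T_a$, and $X_a^*L_a = 0$. Thus $X_{a+1}^*X_{a+1}L_a = 0$. As $T_{a+1}$ is surjective, $X_{a+1}^*$ is injective, and $X_{a+1}L_a = 0$. Hence $X$ is determined by the embeddings, through
\[
X_{i+1}T_i = T_{i+1}, \qquad X_{i+1}L_i = 0.
\]
Conversely, these formulas turn any family of isometric embeddings into a point of $\theta^{-1}(x)$. Indeed, the adjoint of the projection $V/\ker x^{i-1} \to V/\ker x^i$ is induced by $x$, so both $X_iX_i^*$ and $X_{i+1}^*X_{i+1}$ act by $x$ on $V/\ker x^i$ and by $0$ on $L_i$. Witt's theorem now gives the first assertion.

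The form $\omega(X,X') = \sum_i \tr(X_i^*X'_i)$ on $M$ is symplectic and $\Gamma$-invariant, and $\tr(\xi\, m(X)) = \omega(X,\xi X)$ for $\xi \in \Lie \Gamma$. The derivative of this function at $X$ is $2\omega(\cdot,\xi X)$, which is nonzero for $X \in \theta^{-1}(P)$ and $\xi \ne 0$, by the first assertion. The trace form on $\Lie \Gamma$ is nondegenerate, so $m$ is smooth along $\theta^{-1}(P)$.
\end{proof}

\begin{lem}\label{lem:finite}
The ring $k[Z]^\Gamma$ is integral over $\theta^*k[\fg]$.
\end{lem}
\begin{proof}
Put $R_0 = \theta^*k[\fg]$, and for $n \ge 1$ let $R_n \subset k[Z]$ be generated by the entries of $X_1, \dots, X_n$. Then $R_n$ is a quotient of $R_{n-1} \otimes k[\Hom(V_{n-1},V_n)]$, and $\Gamma_n$ acts trivially on $R_{n-1}$. By the first fundamental theorem~\cite{dcp}, the $\Gamma_n$-invariants of the second factor are generated by the entries of $X_n^*X_n$. On $Z$, these lie in $R_{n-1}$. By geometric reductivity~\cite[Appendix to Chapter~1]{git}, an invariant in a quotient algebra has a power that lifts to an invariant. So every $\Gamma_n$-invariant in $R_n$ has a power in $R_{n-1}$. By descending induction, every element of $k[Z]^\Gamma$ has a power in $R_0$.
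\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Let $\Gamma'$ be the kernel of the surjection $\Gamma \to F$ given by $\gamma \mapsto (\det \gamma_a)_{a \in I}$. By Lemma~\ref{lem:finite}, the morphism $\Spec k[Z]^{\Gamma'} \to \fg$ is finite. Let $Y$ be the preimage of $P$; it is an open subset, and it carries an action of $G \times F$. By Lemma~\ref{lem:Z}, the reductive group $\Gamma'$ acts on $\theta^{-1}(P)$ with trivial scheme-theoretic stabilizers. The quotient map $\theta^{-1}(P) \to Y$ is therefore a principal bundle~\cite[\S 8]{br}, so $Y$ is smooth and equidimensional.

The fiber of $Y$ over $x \in C_H$ is $\theta^{-1}(x)/\Gamma' \simeq F/H$. An element $g \in G^x$ replaces each $T_i$ by $T_ig^{-1}$. This is also the effect of some $\gamma \in \Gamma$, and $\det \gamma_a = \det(g \mid V/\ker x^a)^{-1}$ for $a \in I \smallsetminus J$. By~\eqref{eqn:dets}, the fiber is $F/H$ as a $(G^x \times F)$-set. In particular, the part of $Y$ over $C_1$ is $\tC_1$. It is dense, because $Y$ is equidimensional and finite over $P$. Being normal, $Y$ is the normalization of $P$ in $\tC_1$; that is, $Y = \tP$.
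\end{proof}

\begin{thebibliography}{99}

\bibitem{as:springer}
P.~N. Achar and D.~S. Sage, \emph{On special pieces, the Springer correspondence, and unipotent characters}, Amer. J. Math. \textbf{130} (2008), 1399--1425; arXiv:math/0606075.

\bibitem{as}
P.~N. Achar and D.~S. Sage, \emph{Perverse coherent sheaves and the geometry of special pieces in the unipotent variety}, Adv. Math. \textbf{220} (2009), 1265--1296. References are to the preprint arXiv:0707.0088.

\bibitem{br}
P.~Bardsley and R.~W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985), 295--317.

\bibitem{bbd}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{bs}
W.~M. Beynon and N.~Spaltenstein, \emph{Green functions of finite Chevalley groups of type $E_n$ ($n = 6,7,8$)}, J. Algebra \textbf{88} (1984), 584--614.

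\bibitem{broer}
A.~Broer, \emph{Decomposition varieties in semisimple Lie algebras}, Canad. J. Math. \textbf{50} (1998), 929--971.

\bibitem{dcp}
C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{fjls}
B.~Fu, D.~Juteau, P.~Levy, and E.~Sommers, \emph{Local geometry of special pieces of nilpotent orbits}, arXiv:2308.07398.

\bibitem{hinich}
V.~Hinich, \emph{On the singularities of nilpotent orbits}, Israel J. Math. \textbf{73} (1991), 297--308.

\bibitem{jlsy}
D.~Juteau, P.~Levy, E.~Sommers, and S.~Yu, \emph{Lusztig's special pieces conjecture}, arXiv:2607.15406.

\bibitem{km}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem{kp:classical}
H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

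\bibitem{kp:special}
H.~Kraft and C.~Procesi, \emph{A special decomposition of the nilpotent cone of a classical Lie algebra}, Ast\'erisque \textbf{173--174} (1989), 271--279.

\bibitem{lus:green}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem{lus:notes}
G.~Lusztig, \emph{Notes on unipotent classes}, Asian J. Math. \textbf{1} (1997), 194--207.

\bibitem{git}
D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{panyushev}
D.~I. Panyushev, \emph{Rationality of singularities and the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. \textbf{25} (1991), 225--226.

\bibitem{shoji}
T.~Shoji, \emph{On the Green polynomials of a Chevalley group of type $F_4$}, Comm. Algebra \textbf{10} (1982), 505--543.

\bibitem{ss}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math., vol.~131, Springer, 1970, 167--266.

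\end{thebibliography}

\end{document}
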